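# Higgs Radiation off Top Quarks beyond the Soft Limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

The soft-Higgs factorization of QCD amplitudes for $t\bar tH$ production is extended to next-to-leading power in the Higgs momentum, to all orders in $\alpha_s$. All hard corrections are reproduced by the $t\bar t$ amplitude with shifted top momenta and a shifted top mass. The remainder consists of two universal functions. The result is complete at one loop. At two loops it is complete at leading colour and for all terms with closed quark loops, and all logarithms are obtained in full colour.

## 1 Introduction

Higgs radiation off top quarks gives direct access to the largest Yukawa coupling of the Standard Model. When Higgs production at the Tevatron was reviewed in 1998 [1], radiation off heavy quarks was the one neutral-Higgs channel without full QCD corrections. For top quarks they had been estimated in the limit of a light Higgs boson [2], which was reliable only within a factor of about 2.

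The next-to-leading order corrections were obtained in Ref. [3], and the predictions have since reached the next order [4,5]. There the two-loop amplitudes are approximated by their soft-Higgs and high-energy limits [4–6]. Direct two-loop results are numerical. They cover the quark-loop terms [7] and the leading-colour terms [8] of the $q\bar q$ channel, and leading-colour benchmark points of the $gg$ channel [9].

The coefficient of the soft-Higgs formula is known to three loops [5]. However, the formula holds only at leading power [LP]: it gives the $1/q$ singularity in the Higgs momentum $q$ and has a relative error of order $q/m_t$. In this paper the next-to-leading power [NLP] is derived, which lowers the relative error to order $q^2/m_t^2$, up to logarithms.

The method combines Low's argument [10] with the Higgs low-energy theorems [11]. Subleading soft-scalar theorems with mass derivatives are known at tree level [12], and their loop corrections have been studied in scalar theories [13]. The closest work at loop level concerns soft photons [14], in particular Engel's all-order analysis in QED, whose separation of hard and soft contributions is followed here. Soft gluons have been treated at one loop [15]. Shifted momenta were used to absorb NLP terms in Ref. [16]. To my knowledge the QCD corrections to Higgs emission at NLP have not been given before.

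The derivation is perturbative. It relies on the standard expansion by regions in $d=4-2\epsilon$ dimensions and on the associated heavy-quark and soft-collinear effective theories [17].

## 2 The Low-Energy Theorem at Subleading Power

$\underline{\textit{Notation and result}}$

Let $\mathcal M_0$ be an amplitude with an outgoing $t\bar t$ pair of pole mass $m$, together with any massless partons and colourless currents. Let $\mathcal M$ be the amplitude with an additional Higgs boson, which couples through the bare mass, $m_0\to m_0(1+H/v)$.

All momenta are counted as outgoing. The index $i=1,2$ labels $t,\bar t$, while $j,k$ label any coloured legs, with colour generators $\mathbf T_j$. Define

$$u_i=\frac{p_i}{m},\qquad \omega_i=u_i\cdot q,\qquad \sigma_j=2p_j\cdot q+q^2,\qquad a=\frac{\alpha_s(\mu)}{4\pi}.$$

The coupling has $n_l$ light flavours, and $\beta_0=\frac{11}3C_A-\frac43T_Fn_l$. The subscript $\perp$ denotes the component orthogonal to $u_i$. The limit is $q^\mu\sim M_H\sim\lambda m$ with $\lambda\to0$, at fixed non-exceptional values of the other momenta.

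Let $\delta=m_0\,\partial/\partial m_0$ at fixed bare coupling of the full theory. The usual low-energy constants [5,11] are, at $\mu=m$,

$$F=\delta\ln m=1-6C_Fa+C_F\left[33C_F-\tfrac{185}3C_A+\tfrac{26}3(n_l+1)\right]a^2+\dots,\qquad \kappa=\delta\ln a=\tfrac43a+\dots\tag{1}$$

The Higgs momentum is now shared between the top quarks:

$$\tilde p_i=p_i+w_iq,\qquad w_1=1-w_2=\frac{\sigma_2}{\sigma_1+\sigma_2}.\tag{2}$$

Momentum is conserved without changing any other leg. The two shifted momenta have exactly the same mass,

$$\tilde p_1^2=\tilde p_2^2=\tilde m^2=m^2+\frac{\sigma_1\sigma_2}{\sigma_1+\sigma_2}-w_1w_2q^2 .\tag{3}$$

Thus every $t\bar tH$ phase-space point is mapped to a physical $t\bar t$ point with a heavier top quark. To first order the velocities change by $\Delta u_i=w_iq_\perp/m$. The spin states are carried along by the corresponding boosts, so that the spinors become

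$$\bar U(\tilde p_1)=\bar U(p_1)\Big(1+\frac{w_1\not q}{2m}\Big),\qquad V(\tilde p_2)=\Big(1-\frac{w_2\not q}{2m}\Big)V(p_2).\tag{4}$$

The main result is the following relation between the $\overline{\rm MS}$ finite remainders. It holds at every order in $a$, with an error that may contain powers of $\ln\lambda$:

$$\boxed{\;\mathcal M^{\rm fin}=\Big[S\Big(1+\sum_i\Delta u_i\cdot K_i^R\Big)+\frac{\kappa}{v}\,\mathcal J^R\Big]\,\mathcal M_0^{\rm fin}(\tilde p;\tilde m,\tilde a)+\mathcal O(\lambda)\;}\tag{5}$$

where

$$S=\frac{2Fm^2}{v}\Big(\frac1{\sigma_1}+\frac1{\sigma_2}\Big)=\mathcal O(1/\lambda),\qquad \tilde a=a\Big(1+\frac\kappa F\ln\frac{\tilde m}m\Big).$$

The colour matrices $K_i^R$ and $\mathcal J^R$ are defined in Eqs. (10), (11) and (13). They are independent of the spin states and of the hard process. The first describes the recoil of the top quark and starts at one loop. The second arises from top loops, and $\kappa\mathcal J^R$ starts at two loops. The $1/\lambda$ term of Eq. (5) is the formula of Refs. [4,5].

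$\underline{\textit{Hard contributions}}$

In the hard region all one-particle irreducible functions are Taylor series in $q$ and in the off-shellness of the external legs. Write the top propagator as $iR(\not k)^2/(\not k-m)$, so that $R(m)$ is the LSZ factor. The Higgs vertex at zero momentum transfer is $-i\Lambda/v$, with

$$\Lambda(\not k)=-\delta\,\frac{\not k-m}{R^2}=\frac{1}{R^2}\Big[Fm+2(\not k-m)\frac{\delta R}{R}\Big].\tag{6}$$

For emission from a leg with final momentum $p$, set $P=p+q$ and expand the vertex around $k=p+q/2$. Charge conjugation allows only one term linear in $q$, which is proportional to $[\not q,\not k]$. It does not contribute at NLP, because $\bar U(p)[\not q,\not p](\not p+m)=0$. The leg therefore supplies the factor

$$R(m)\,\bar U\,\Lambda(\not k)\,R(\not P)\,\frac{\not P+m}{\sigma}\,R(\not P).$$

Between $\bar U$ and $\not P+m$, negative-energy components are suppressed by $\lambda$ on each side. One may thus replace $\not k\to m+\omega/2$ and $\not P\to m+\omega$ there. Since $R(m)R(m+\omega)/R(m+\omega/2)^2=1+\mathcal O(\lambda^2)$, the factor equals

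$$\Big[\frac{2Fm^2}{\sigma}+\frac{\delta R}R\Big]\,\bar U\Big(1+\frac{\not q}{2m}\Big)R(\not P)+\mathcal O(\lambda).\tag{7}$$

The antiquark is treated in the same way.

Massless legs couple to the Higgs boson through top loops. For a quark, chirality forbids the commutator term, and Eq. (6) without the mass leaves just $\delta R/R$.

For a gluon, Bose symmetry allows only $q^\mu k^\nu-k^\mu q^\nu$ at first order in $q$. After contraction with the polarization vector, this term and all longitudinal terms are proportional to $p^\nu$. They vanish by the Ward identity of $\mathcal M_0$. The $g^{\mu\nu}$ term gives $(2k^2/P^2)\,\delta R/R=\delta R/R+\mathcal O(\lambda)$.

Emission from the interior of a diagram is regular. At $q=0$ it is given by $\delta$ acting on the amputated Green function. Let $A$ be this Green function, multiplied by one factor $R$ and one wave function for each leg. The terms $\delta R/R$ complete the derivative of $A$, so that

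$$v\,\mathcal M_{\rm hard}=2Fm^2\sum_i\frac{A(p_i+q)}{\sigma_i}+\delta A+\mathcal O(\lambda)=vS\Big[\sum_iw_iA(p_i+q)+\frac{\delta A}{vS}\Big]+\mathcal O(\lambda).$$

Because $w_1+w_2=1$, the sum in the bracket equals $A(\tilde p)$ with the spinors (4), up to $\mathcal O(\lambda^2)$. The last term shifts $\ln m_0$ by $1/(vS)$. This changes $a$ into $\tilde a$ and increases $m^2$ by $\sigma_1\sigma_2/(\sigma_1+\sigma_2)$. By Eq. (3), this is the shift that puts both $\tilde p_i$ on shell. Hence

$$\mathcal M_{\rm hard}=S\,\mathcal M_0(\tilde p;\tilde m,\tilde a)+\mathcal O(\lambda).\tag{8}$$

$\underline{\textit{Soft and collinear contributions}}$

The other regions are the loops of the effective theory. It contains heavy-quark fields $h_i$, soft modes of momentum $\lambda m$, and modes of virtuality $\lambda m^2$ collinear to the massless legs. Without the Higgs boson all its loops are scaleless, so the coefficient of the leading hard vertex is $\mathcal M_0$.

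Through NLP the field $\phi=H/v=e^{iq\cdot x}/v$ couples to the hard vertex and through

$$\mathcal L_\phi=-Fm\,\phi\sum_i\bar h_ih_i+\frac{\kappa_0}4\,\phi\,G^a_{\mu\nu}G^{a\mu\nu}.\tag{9}$$

Here $\kappa_0=\delta\ln g^2=\kappa\,[1+\mathcal O(a)]$, and $g$ is the bare coupling of the light theory. Both coefficients are fixed by taking $\phi$ constant. The other operators of this dimension either vanish by the equations of motion or contain $\partial_\mu\phi$ times an axial current, which parity excludes. The coupling to the hard vertex produces only scaleless loops.

The first term of Eq. (9) is removed from the leading Lagrangian $\bar h_i\,iu_i\cdot D\,h_i$ by the redefinition

$$h_i\to e^{-Fm\phi/\omega_i}h_i,\qquad \bar h_i\to\bar h_i\,e^{Fm\phi/\omega_i}.$$

This factor is neutral in colour and spin. At the hard vertices, leading or subleading, it only injects the momentum $q$, so the loops remain scaleless. It cancels in the chromomagnetic operator.

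In the kinetic operator $\bar h_i(iD_\perp)^2h_i/2m$, which is not renormalized, the redefinition generates

$$\frac F{\omega_i}\,\phi\,\bar h_i\,q\cdot iD_\perp h_i .$$

It also generates a multiple of $\phi\bar h_ih_i$, which is removed in the same way.

The new vertex is already of NLP, so all legs may be replaced by semi-infinite Wilson lines $Y_j$ along $p_j$. Inserted at proper time $\tau$, the vertex displaces the rest of line $i$ in the direction $q_\perp$. The displacement of a Wilson line is a field-strength insertion. Using $Fq_\perp/(v\omega_i)=S\Delta u_i$ at leading order, the contribution is $S\,\Delta u_i\cdot K_i\,\mathcal M_0$, with

$$K_i^\mu=\int_0^\infty d\tau\,e^{i\omega_i\tau}\int_\tau^\infty ds\,f_i^\mu(s),\qquad f_i^\mu(s)=\Big\langle ig\,\mathbf T_i^aG^{a\mu\nu}(su_i)\,u_{i\nu}\prod_jY_j\Big\rangle.\tag{10}$$

The insertion is path ordered along $Y_i$.

The second term of Eq. (9) is a position-dependent gauge coupling. It has the power counting of the leading Lagrangian and hence contributes at $\mathcal O(\lambda^0)$. Since $\phi$ is colourless, soft gluons decouple from the collinear fields as usual. The insertion acts in one sector, and all other sectors are scaleless. This gives $(\kappa_0/v)\,\mathcal J\mathcal M_0$, with

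$$\mathcal J=\sum_{j\ \rm massless}J_j(\sigma_j)+\frac i4\int d^dx\,e^{iq\cdot x}\Big\langle G^a_{\mu\nu}G^{a\mu\nu}(x)\prod_jY_j\Big\rangle .\tag{11}$$

Here $J_j$ is the loop part of the same insertion in the one-parton matrix element of the gauge-invariant collinear field.

$\underline{\textit{Infrared subtraction}}$

The infrared poles of both amplitudes factorize as $\mathcal M=Z\mathcal M^{\rm fin}$, with $dZ/d\ln\mu=-Z\Gamma$ [18]. The matrix $Z$ depends on the top quarks only through their velocities. The anomalous dimension $\Gamma=a\Gamma_0+a^2\Gamma_1+\dots$ is given to two loops in Ref. [18]. At one loop,

$$Z=1+a\Big(\frac{1}{4\epsilon^2}\frac{\partial\Gamma_0}{\partial\ln\mu}+\frac{\Gamma_0}{2\epsilon}\Big),$$

$$\Gamma_0=4\sum_{j<k}\mathbf T_j\!\cdot\!\mathbf T_k\ln\frac{\mu^2}{-2p_j\cdot p_k}+4\sum_{i,j}\mathbf T_i\!\cdot\!\mathbf T_j\ln\frac{\mu}{-2u_i\cdot p_j}-4\,\mathbf T_1\!\cdot\!\mathbf T_2\,\vartheta\coth\vartheta-4C_F+\sum_j\gamma_j .\tag{12}$$

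In this equation $j,k$ are massless, $\gamma_q=-3C_F$, $\gamma_g=-\beta_0$, and $\cosh\vartheta=-u_1\cdot u_2-i0$.

Now add the three contributions and multiply by $Z^{-1}(u,a)$. Expanding the factor $Z(\tilde u,\tilde a)$ of Eq. (8) to first order yields Eq. (5), with

$$K_i^R=Z^{-1}\big(K_iZ+\partial_iZ\big),\qquad \kappa\,\mathcal J^R=Z^{-1}\big(\kappa_0\mathcal JZ+\kappa\,a\,\partial_aZ\big),\tag{13}$$

where $\partial_i=\partial/\partial u_{i\perp}$.

These two functions are separately finite. After a partial integration in $\tau$, Eq. (10) describes a Wilson line that leaves the origin along $\tilde u_i$ and turns into the direction $u_i$. By the multiplicative renormalization of Wilson lines [19], its short-distance poles are removed by $Z(\tilde u)$ and its long-distance poles by $Z^{-1}(u)$. The anomalous dimension of the kink is of second order in $\Delta u_i$. Thus $K_i^R$ is finite, and $\mathcal J^R$ is finite because $\mathcal M^{\rm fin}$ is.

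## 3 QCD Corrections

$\underline{\textit{One loop}}$

The Feynman-gauge propagator is $-g^{\mu\nu}N(-x^2+i0)^{\epsilon-1}$, with $N=\Gamma(1-\epsilon)/(4\pi^{2-\epsilon})$. One-gluon exchange gives

$$f_i^\mu=-\frac{g^2N(-s^2)^\epsilon}{s^2}\sum_{j\ne i}\mathbf T_i\!\cdot\!\mathbf T_j\,p_{j\perp}^\mu I_j(\epsilon),\qquad I_j(\eta)=2(1-\eta)\int_0^\infty\! dt\,(1-2t\,u_i\cdot p_j+t^2p_j^2)^{\eta-2}.\tag{14}$$

The integrations in Eq. (10) amount to the replacement

$$\frac{(-s^2)^\eta}{s^2}\;\to\;\frac{\Gamma(2\eta)}{1-2\eta}\,(-\omega_i-i0)^{-2\eta}.\tag{15}$$

For a massless leg, $I_j=-1/(u_i\cdot p_j)$. For the other top quark $i'$, set $Q=1+2t\cosh\vartheta+t^2$. Integrating the $t$-derivative of $(t+\cosh\vartheta)Q^{\eta-1}$ gives

$$mI_{i'}=\frac{\cosh\vartheta-(1-2\eta)B}{\sinh^2\vartheta},\qquad B=\int_0^\infty dt\,Q^{\eta-1}=(2\sinh\vartheta)^{2\eta-1}\int_{e^{-2\vartheta}}^1dy\,\frac{y^{\eta-1}}{(1-y)^{2\eta}}.$$

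Its expansion is $B=\vartheta/\sinh\vartheta+\eta B_1+\dots$, with

$$B_1\sinh\vartheta=\vartheta^2+2\vartheta\ln(1-e^{-2\vartheta})+\zeta_2-{\rm Li}_2(e^{-2\vartheta}).$$

The pole of $K_i$ is $-a\,\partial_i\Gamma_0/2\epsilon$, as Eq. (13) requires. With $L_i=\ln(\mu/2\omega_i)+i\pi$, the finite part is

$$\begin{aligned}K_i^{R\mu}={}&4a\,(L_i+1)\sum_{j\ \rm massless}\mathbf T_i\!\cdot\!\mathbf T_j\,\frac{p_{j\perp}^\mu}{u_i\cdot p_j}\\&-2a\,\mathbf T_1\!\cdot\!\mathbf T_2\,\frac{u_{i'\perp}^\mu}{\sinh^2\vartheta}\Big[2L_i\Big(\cosh\vartheta-\frac\vartheta{\sinh\vartheta}\Big)+2\cosh\vartheta-B_1\Big]+\mathcal O(a^2).\end{aligned}\tag{16}$$

In the physical region $\vartheta=b-i\pi$, where $\cosh b=u_1\cdot u_2$. This completes Eq. (5) at one loop.

$\underline{\textit{Higher-order logarithms}}$

Differentiating Eq. (13) gives

$$\frac{dK_i^R}{d\ln\mu}=[\Gamma,K_i^R]-\partial_i\Gamma .\tag{17}$$

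The explicit $\ln\mu$ in $\Gamma$ multiplies the unit matrix and drops out. The only scale in Eq. (10) is $\omega_i$, so Eq. (17) fixes the whole dependence on $q$. Writing the one-loop coefficient (16) as $k_1-L_i\,\partial_i\Gamma_0$, the two-loop coefficient is

$$k_2+L_i\big(2\beta_0k_1+[\Gamma_0,k_1]-\partial_i\Gamma_1\big)-L_i^2\big(\beta_0\,\partial_i\Gamma_0+\tfrac12[\Gamma_0,\partial_i\Gamma_0]\big),\tag{18}$$

where $k_2$ is independent of $q$. By non-Abelian exponentiation [20], $k_2$ consists of dipoles $\mathbf T_i\cdot\mathbf T_j$ and three-parton terms $f^{abc}\mathbf T_i^a\mathbf T_j^b\mathbf T_k^c$.

$\underline{\textit{The heavy-light dipole at two loops}}$

At two loops the factor $4a(L_i+1)$ in the first line of Eq. (16) is replaced by

$$\mathcal K_i=4a\,\ell_i+a^2\big[4\beta_0(\ell_i^2+1+\zeta_2)+4c_1\ell_i+c_2\big],\qquad \ell_i=L_i+1,\tag{19}$$

$$c_1=\Big(\frac{67}9-2\zeta_2\Big)C_A-\frac{20}9T_Fn_l,\qquad c_2=\Big(\frac{404}{27}-14\zeta_3\Big)C_A-\frac{112}{27}T_Fn_l .$$

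To derive this, write the dipole term of $f_i$ as its one-loop value times

$$1+g^2N(-s^2)^\epsilon\,(C_A\,r+T_Fn_l\,r_l).$$

The coefficients $r$ and $r_l$ depend only on $\epsilon$. They can be computed for two lines in a colour singlet, with Euclidean metric and directions $u,n$ obeying $u^2=1$, $n^2=0$, $u\cdot n=-1$. The insertion is $n^\mu u^\nu G_{\mu\nu}$ at $s=1$. The Abelian part of the two-gluon exchanges contains a scaleless factor and vanishes. Diagrams that do not touch the $n$ line vanish by rotational symmetry.

Define

$$\Pi=\frac1{\epsilon(1-2\epsilon)},\qquad D(x)=N(x^2)^{\epsilon-1},\qquad \chi(x)=\int_0^\infty dt\,D(x-tn)=\frac{N(x^2)^\epsilon}{2\epsilon\,n\cdot x}.$$

With $\partial_n=n\cdot\partial$ and $\partial_u=u\cdot\partial$, one has $\partial_n\chi=D$. Convolution with $D$ inverts $-\partial^2$, which gives

$$D*D^2=\frac\Pi4N^2(x^2)^{2\epsilon-1},\qquad \partial_n\,D*(D\chi)=-\frac{N^2(x^2)^{2\epsilon-1}}{4\epsilon^2}.\tag{20}$$

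There are seven classes of diagrams. They are needed through $\mathcal O(\epsilon)$.

**(a)** The gluon self-energy gives

$$r_a=\frac{5-3\epsilon}{4(3-2\epsilon)}\,\Pi,\qquad r_l=-\frac{1-\epsilon}{3-2\epsilon}\,\Pi .$$

**(b)** A gluon on the $u$ line that spans the insertion gives

$$r_b=\frac12\int_0^1ds_1\int_1^\infty ds_2\,(s_2-s_1)^{2\epsilon-2}=\frac\Pi4 .$$

**(c)** The commutator term of $G_{\mu\nu}$, with one gluon ending on each line, gives

$$r_c=-\frac1{4\epsilon}\int_0^\infty dy\,{\rm sgn}(1-y)\,|1-y|^{2\epsilon-2}=\frac\Pi4 .$$

**(d)** If both gluons of the commutator end on a three-gluon vertex, the field strength changes by $-\frac32g^2C_A\,D^2*G_{\mu\nu}$. Hence $r_d=-3\Pi/8$.

**(e)** For the crossed ladders, note that the gluon from the insertion ends beyond the point $tn$ with relative weight $(1+2t)^{\epsilon-1}$. Integrating the second gluon over the crossed region gives

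$$r_e=\frac14\Big[-\frac1{2\epsilon^2}+\int_0^\infty dy\,{\rm sgn}(y-1)\,y^{\epsilon-1}h(y)\Big],\qquad h(y)=\int_0^\infty dz\,[(1+z)(y+z)]^{\epsilon-1}.$$

Without the sign function the integral is

$$\frac{\Gamma(\epsilon)\Gamma(2\epsilon)\Gamma(1-2\epsilon)\Gamma(1-3\epsilon)}{\Gamma(1-\epsilon)^2}=\frac1{2\epsilon^2}+4\zeta_2+4\zeta_3\epsilon+\dots$$

The part with $y>1$ equals $\int_0^1dy\,y^{-3\epsilon}h(y)=\zeta_2+7\zeta_3\epsilon$. This follows from $(1-y)h=-\ln y+\epsilon[2{\rm Li}_2(1-y)-\frac12\ln^2y]+\dots$. Therefore

$$r_e=-\frac1{4\epsilon^2}-\frac{\zeta_2}2+\frac52\zeta_3\epsilon .$$

In the last two classes, two fields $A,A'$ emitted by the lines merge at a three-gluon vertex into the current

$$j_\nu=(\partial\cdot A)A'_\nu+2A\cdot\partial A'_\nu-A_\mu\partial_\nu A'_\mu-(A\leftrightarrow A').$$

The contribution to $r$ is $(D*C)(u)/2N^2$, where $C=\partial_n(u\cdot j)-\partial_u(n\cdot j)$.

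**(f)** If both gluons come from the $n$ line, the ordered integration gives $j_\nu=n_\nu[D\chi-2\int_0^\infty dt\,D(x-tn)^2]$. By Eq. (20), $r_f=1/(8\epsilon^2)+\Pi/4$.

**(g)** If one gluon comes from each line, then $A=u\psi$ and $A'=n\chi$, with $\psi=\int_0^\infty dy\,{\rm sgn}(1-y)D(x-yu)$. One finds

$$C=-\partial_n(\chi\,\partial_u\psi)+(\partial_n-\partial_u)(\psi D)-2\,\partial_n(\partial_n+\partial_u)(\psi\chi).\tag{21}$$

Since $\partial_u\psi=D(x)-2D(x-u)$, the first term contributes $1/(8\epsilon^2)+\Pi/8$.

The other two terms involve the integral

$$W=\frac1{N^2}\int d^dx\prod_{l=1}^3D(x-x_l)=\frac{c_\epsilon}4\int[d\alpha]\,(\alpha_1\alpha_2\alpha_3)^{-\epsilon}\,\Delta^{2\epsilon-1}.$$

Here $\sum\alpha_l=1$, $\Delta=\sum_{l<l'}\alpha_l\alpha_{l'}(x_l-x_{l'})^2$ and $c_\epsilon=\Gamma(1-2\epsilon)/\Gamma(1-\epsilon)^2$. Write $W(y)$ and $\Delta(y)$ for the values at the points $u,\,yu,\,0$. Then $W(1)=\Pi/4$, and at $\epsilon=0$

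$$W(y)=-\frac12\Big[\frac{\ln y}{1-y}+\frac{\ln(1-y)}y\Big].$$

In the second term of Eq. (21), $\partial_n\to-\partial_u$ by symmetry. Using the homogeneity of $W$ and mapping $y>1$ to $1/y$, this term contributes

$$2W(1)+(1-4\epsilon)\int_0^1dy\,(1-y^{-4\epsilon})\,W(y)=\frac\Pi2-6\zeta_3\epsilon .$$

In the third term, differentiate $\Delta$ with respect to $x_1$ and integrate $x_3=tn$ over $t$. After the same mapping the contribution is

$$-\frac14\int_0^1dy\,(1-y^{-4\epsilon})\,X(y),\qquad X=c_\epsilon\int[d\alpha]\,\frac{(\alpha_1\alpha_2\alpha_3)^{-\epsilon}\,y\,\alpha_1\alpha_2}{\alpha_3(\alpha_1+y\alpha_2)^2}\,\Delta(y)^{2\epsilon-1}.$$

Set $z=\alpha_1/(1-\alpha_3)$, $\bar z=1-z$ and $M=z+\bar zy$. Then

$$X=c_\epsilon\,y\int_0^1dz\,\frac{(z\bar z)^{1-\epsilon}}{M^2}\int_0^1\frac{d\alpha_3}{\alpha_3^{1+\epsilon}}\big[z\bar z(1-y)^2+\alpha_3M^2\big]^{2\epsilon-1}.$$

Split the last integral as $\int_0^\infty-\int_1^\infty$. The first part can be done exactly. The second is regular and is needed only at $\epsilon=0$. The result is

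$$X=-\Pi\,\frac{y^{2\epsilon}-y}{(1-y)^{3-2\epsilon}}+\frac{(1+y)\ln y+2(1-y)}{(1-y)^3}+\mathcal O(\epsilon).$$

The $y$ integral of the first part is a sum of four Beta functions and contributes $-\Pi/2+\epsilon$. The second part leads to the total derivative of $y\ln^2y/(1-y)^2$ and contributes $-\epsilon$. Altogether,

$$r_g=\frac1{8\epsilon^2}+\frac\Pi8-6\zeta_3\epsilon .$$

In the sum of (a)–(g) the double poles cancel:

$$4r=\frac{11-7\epsilon}{3-2\epsilon}\,\Pi-2\zeta_2-14\zeta_3\epsilon,\qquad 4(C_Ar+T_Fn_lr_l)=\frac{\beta_0}\epsilon+c_1+c_2\epsilon+\mathcal O(\epsilon^2).\tag{22}$$

Applying Eq. (15) and renormalizing the coupling, the unsubtracted dipole function is

$$\frac{2a}\epsilon\Big(1-\frac{\beta_0a}\epsilon\Big)E_1+\frac{a^2}\epsilon\Big(\frac{\beta_0}\epsilon+c_1+c_2\epsilon\Big)E_2,\qquad E_l=\big[e^{(\gamma_E+2L_i)\epsilon}\,\Gamma(1-\epsilon)\big]^l\,\frac{\Gamma(1+2l\epsilon)}{1-2l\epsilon}.$$

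Its finite part is Eq. (19).

Its poles are $2a/\epsilon+a^2(c_1/\epsilon-\beta_0/\epsilon^2)$. They cancel against $\partial_i\ln Z$ for the known cusp anomalous dimension $4a(1+c_1a)$ [18,19]. Neither $\beta_0$ nor $c_1$ was used in obtaining Eq. (22), so this checks the sum of the diagrams. Moreover, $c_2$ coincides with the two-loop constant of the Collins–Soper kernel in the same normalization [21]. No such relation is claimed beyond two loops.

$\underline{\textit{Closed quark loops}}$

A light-quark loop only changes the power of the gluon propagator. For every dipole, including $t\bar t$, its two-loop contribution to $f_i$ follows from Eq. (14) by the replacement

$$I_j(\epsilon)\to g^2N(-s^2)^\epsilon\,T_Fn_l\,r_l\,I_j(2\epsilon).\tag{23}$$

Top loops require $\mathcal J$ at one loop. In a collinear sector, $\phi$ depends only on the light-front time $t$. In light-cone gauge, a rescaling of the gluon field then turns the insertion into the coupling $g(1+\kappa_0\phi/2)$.

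Normalize $t$ such that a state of squared mass $s$ evolves as $e^{-ist}$. Second-order perturbation theory gives, up to scaleless terms,

$$J_j=-\int_0^\infty ds\,s\rho_j(s)\int_{0<t_1<t_2}\!\!dt_1dt_2\;e^{-is(t_2-t_1)}\,\frac{e^{i\sigma_jt_1}+e^{i\sigma_jt_2}}2=-\frac12\int_0^\infty\frac{ds\,\rho_j(s)}{s-\sigma_j-i0}.$$

Here $\rho_j\,ds/s$ is the usual splitting probability,

$$\rho_j=\frac{2a\,e^{\gamma_E\epsilon}}{\Gamma(1-\epsilon)}\Big(\frac{\mu^2}s\Big)^\epsilon\int_0^1dz\,(z\bar z)^{-\epsilon}P_j,$$

$$P_q=C_F\Big[\frac{2z}{\bar z}+(1-\epsilon)\bar z\Big],\qquad P_g=C_A\Big[\frac{2z}{\bar z}+z\bar z\Big]+T_Fn_l\Big[1-\frac{2z\bar z}{1-\epsilon}\Big].$$

The integrals are Beta functions and give

$$\begin{aligned}J_q&=aC_F\Big(\frac{\mu^2}{-\sigma_j}\Big)^\epsilon\Big[\frac2{\epsilon^2}+\frac3{2\epsilon}+\frac72-\zeta_2\Big],\\ J_g&=a\Big(\frac{\mu^2}{-\sigma_j}\Big)^\epsilon\Big[\frac{2C_A}{\epsilon^2}+\frac{\beta_0}{2\epsilon}+\Big(\frac{67}{18}-\zeta_2\Big)C_A-\frac{10}9T_Fn_l\Big].\end{aligned}\tag{24}$$

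The soft term of Eq. (11) is $\frac12\sum_{j,k}\mathbf T_j\cdot\mathbf T_k\,\Sigma_{jk}$. With $l'=q-l$ and $+i0$ in all denominators,

$$\Sigma_{jk}=ig^2\int\frac{d^dl}{(2\pi)^d}\,\frac1{l^2\,l'^2}\Big[\frac{(l\cdot l')(p_j\cdot p_k)-(p_k\cdot l)(p_j\cdot l')}{(p_j\cdot l)(p_k\cdot l')}+1\Big].\tag{25}$$

The added 1 drops out by colour conservation. Substituting $2l\cdot l'=q^2-l^2-l'^2$ and $l+l'=q$ reduces Eq. (25) to scalar one-loop integrals. Their Feynman parametrization gives the following poles:

| legs | pole part of $\Sigma_{jk}/a$ |
|---|---|
| both massless, $j\neq k$ | $\frac2{\epsilon^2}+\frac2\epsilon\ln\frac{\mu^2(-2p_j\cdot p_k)}{(-\sigma_j)(-\sigma_k)}$ |
| $j$ massless, $k$ heavy | $\frac1{\epsilon^2}+\frac2\epsilon\ln\frac{\mu(-2u_k\cdot p_j)}{-\sigma_j}$ |
| $t$ and $\bar t$ | $\frac2\epsilon\,\vartheta\coth\vartheta$ |
| $j=k$ | $\frac2\epsilon$ if heavy, $0$ if massless |

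When these are added to Eq. (24), the $q$ dependence of the poles cancels. What remains is minus the one-loop term of $Z$, as Eq. (13) requires. Thus $\mathcal J^R$ is the finite part of this sum.

## 4 Application to $t\bar tH$ Production

$\underline{q\bar q,\,gg\to t\bar tH\ \textit{at two loops}}$

The calculations of Refs. [8,9] retain the terms $N_c^2$, $N_cn_l$ and $n_l^2$. In this approximation the top loops, the $t\bar t$ dipole and the three-parton terms drop out. In each colour-ordered amplitude, the top quark $i$ is connected to a single incoming parton $j(i)$, with $\mathbf T_i\cdot\mathbf T_{j(i)}\to-N_c/2$. Equation (5) becomes

$$\mathcal M^{\rm fin}=S\Big[1-\frac{N_c}2\sum_{i=1,2}w_i\Big(\frac{q\cdot p_{j(i)}}{p_i\cdot p_{j(i)}}-\frac{q\cdot p_i}{m^2}\Big)\mathcal K_i\Big]\mathcal M_0^{\rm fin}(\tilde p;\tilde m,a)+\mathcal O(\lambda).\tag{26}$$

Here $F$ and $\mathcal K_i$ are the leading-colour limits of Eqs. (1) and (19). The two-loop $t\bar t$ amplitudes are known [22], so Eq. (26) contains no unknown quantity. It needs them at one phase-space point only, and no derivatives are required.

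$\underline{\textit{Born amplitudes at threshold}}$

The mass shift can be tested with all final particles at rest, where the Born amplitudes are regular. In this case $\tilde m=m+M_H/2$. The factor $S$, multiplied by the change $\tilde m/m$ of the spinor normalization, equals $2m/(vM_H)$. This is the exact emission factor of the $s$-channel diagrams for any $M_H$.

The $t$-channel diagrams of $gg\to t\bar tH$ are proportional to $\bar U\not\varepsilon_1\not e\not\varepsilon_2V$, where $e$ is the unit vector along the beam. Emission from the external and internal top lines gives the coefficient

$$\frac mv\Big(\frac1{mM_H}-\frac1{2m^2}\Big),$$

while Eq. (5) gives $m/(vM_H\tilde m)$. The ratio of the exact to the approximate result is $1-M_H^2/4m^2$, so the linear term is absent, as predicted.

For the LP formula, with $\mathcal M_0$ taken at the $t\bar t$ threshold, the ratio is $1-M_H/2m$. For the physical masses the ratio thus improves from 0.64 to 0.87.

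$\underline{\textit{Coulomb limit}}$

The finite part of Eq. (16) can be tested independently. Consider a colour-singlet pair with small relative velocity $b$ and a Higgs boson at rest, with $M_H\ll mb^2$. The Coulomb correction to $\mathcal M_0^{\rm fin}$ is

$$\frac{C_F\alpha_s}b\Big[\frac\pi2-i\ln\frac\mu{mb}\Big].$$

The mapping (2) leaves $mb$ unchanged and multiplies $1/b$ by $1+M_H/2m$. With $\sum_i\Delta u_i\cdot u_{i'}=-M_Hb^2/2m$, Eq. (16) adds

$$-\frac{M_H}{2m}\,\frac{C_F\alpha_s}b\Big[\frac\pi2-i\ln\frac{\mu b}{M_H}\Big].$$

The net NLP correction of order $\alpha_s/b$, relative to the LP amplitude, is therefore

$$i\,\frac{M_H}{2m}\,\frac{C_F\alpha_s}b\,\ln\frac{mb^2}{M_H}.\tag{27}$$

In the Schrödinger theory the Higgs field couples to $2m-\mathbf p^2/m=2m-\mathcal H+V_C$, where $\mathcal H$ is the Hamiltonian and $V_C=-C_F\alpha_s/|\mathbf x|$. The part $2m-\mathcal H$ gives the LP amplitude, with the factor $2m/M_H$. With $p=mb/2$ and $k^2=p^2+mM_H$, the part $V_C$ gives

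$$C_F\alpha_s\,m\int_0^\infty dx\,\frac{\sin px}{px}\,e^{ikx}=i\,\frac{C_F\alpha_s}b\ln\frac{k+p}{k-p}\simeq i\,\frac{C_F\alpha_s}b\ln\frac{mb^2}{M_H}.$$

The ratio of the two agrees with Eq. (27), including the constant under the logarithm.

## 5 Conclusions

The soft-Higgs factorization of amplitudes with a top-quark pair has been extended by one power of the Higgs momentum, to all orders in QCD. The hard corrections are absorbed into the momenta and the mass of the top quarks and into the coupling. The remainder is described by a Wilson-line recoil function and by an insertion of the effective Higgs–gluon interaction.

The one-loop result is complete. At two loops, Eq. (26) gives the NLP amplitudes of both partonic channels at leading colour, which is the colour accuracy of the recent direct calculations [8,9]. It can serve as an analytic test of these calculations for small Higgs mass and momentum. The two-loop logarithms and all quark-loop terms have been obtained in full colour, the latter partly in terms of one-loop integrals.

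Two pieces of the two-loop result have not been computed: the $q$-independent gluonic terms of $k_2$ for the $t\bar t$ dipole and for the three-parton correlation. Both are colour suppressed in $t\bar tH$ hadroproduction. Since $M_H/m_t$ is not small in nature, the effect on the physical cross section requires a numerical study, which has not been carried out here.
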